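\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\GE}{\Pi^{\mathrm{GE}}}

\title{Teaser Loans and the Grand Experiment:\\ Optimal Learning by Doing in Online Lending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An online lender learns what a borrower can repay by lending to her. Should it run many ``lean'' experiments or one ``grand'' experiment? The main result of Mendelson and Zhu (2024) states that one experiment is optimal when the demand elasticity is constant, or when both the elasticity and the hazard rate of income are increasing. We show that this statement fails, already for uniform income and square-root demand, and we determine the optimal structure. For every demand curve with nondecreasing elasticity, and without the increasing hazard rate condition, every optimal policy consists of finitely many loss-making teaser loans at the lowest permitted interest rate, then one grand experiment, then riskless loans. Under constant elasticity we give a necessary and sufficient condition for the teasers to be absent. If the hazard rate is increasing and demand is concave with nondecreasing elasticity, a single experiment earns at least $1/(4\sqrt e-2e)\approx86.3\%$ of the optimal profit, and this constant is best possible. We also give conditions for finite and for perpetual experimentation that do not require a monotone elasticity.
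\end{abstract}

\section{Introduction and Literature Review}

A direct online lender pays for information with its own capital. Each repayment raises its lower bound on what the customer can afford, and each larger loan puts the principal at risk. A lender that also sets the interest rate can charge for this risk, but a high rate drives away some of the customers it hopes to keep.

Mendelson and Zhu (2024), henceforth MZ, formulate this trade-off as a dynamic program. They contrast lean experimentation (LE), where the repayment amount rises forever in small steps, with a grand experiment (GE), where only the first loan is risky. With endogenous interest rates, they state that LE is optimal if the demand elasticity is decreasing in the discount rate. They state that a GE is optimal if the elasticity is constant, or if it is increasing and income has an increasing hazard rate. We are not aware of later work that strengthens or corrects this classification.

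We find that the optimal policy can lie between these two extremes. A small loan on attractive terms, which we call a \emph{teaser}, removes the weakest borrowers cheaply and so lowers the rate that the lender needs to charge on a later, larger loan. This can make a GE strictly suboptimal under the hypotheses of either of MZ's GE theorems (Proposition~\ref{prop:counter}). Our main result, Theorem~\ref{thm:main}, replaces both theorems. Whenever the elasticity is nondecreasing, the lender offers a finite, possibly empty, ladder of teasers at the lowest permitted interest rate, followed by exactly one experiment at a higher rate. The theorem does not need an increasing hazard rate.

Three further results complete the picture. Theorem~\ref{thm:general} describes the optimal policy for demand curves whose elasticity need not be monotone. Theorem~\ref{thm:const} says exactly when a GE is optimal under constant elasticity, and shows that the optimal policy becomes lean as the lender becomes patient. Theorem~\ref{thm:ihr} gives two sharp constants under an increasing hazard rate: a level of patience below which MZ's conclusion is always correct, and the share of the optimal profit that a GE always secures.

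The model, the long-run discount rate $d^*$ and the threshold $\bar x$ are due to MZ. Our work is also related to the literature on searching for an unknown threshold. Johari and Schmit (2018) show that a constant action is optimal when crossing a fixed threshold ends the relationship. Diekert (2017) shows that at most one experiment is optimal when the damage does not depend on the size of the overshoot. In lending, the loss grows with the amount at stake, as it does in Rob's (1991) model of gradual capacity expansion. The first step of our main proof skips an intermediate experiment, a comparison that Johari and Schmit also use. The second step exchanges the interest rates of two loans and rescales the loans between them. Throughout, we use standard consequences of an increasing generalized failure rate (Lariviere 2006). Growing loans also arise from limited commitment (Dasgupta and Mookherjee 2023), a force that is absent here.

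Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} treats general demand, and Section~\ref{sec:inc} treats constant or increasing elasticity. Section~\ref{sec:profit} bounds the loss from a single experiment, and Section~\ref{sec:end} concludes. All proofs are in the E-Companion.

\section{Modeling Approach}\label{sec:model}

A consumer has a fixed income $\theta\in[0,u)$, $u\le\infty$, with distribution $F$ and density $f$. Write $S=1-F$, $H=f/S$ and $G(y)=yH(y)$. In period $t=0,1,\dots$ the lender offers to lend $d_ty_t$ against a repayment of $y_t\in[0,u)$ one period later. The consumer accepts with probability $s(d_t)$ and repays if $y_t\le\theta$. A rejection or a default ends the relationship. The lender's discount factor is $\rho\in(0,1)$.

As in MZ, we call $d_t$ the discount rate, so a higher $d_t$ means a lower interest rate. We require $d_t\in[0,\bar d]$ for a fixed $\bar d\in[\rho,1]$, and write $\bar s=s(\bar d)$. MZ's proofs take $\bar d=\rho$, while $\bar d=1$ allows interest-free loans. The demand elasticity is $\xi(d)=ds'(d)/s(d)$.

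\begin{assumption}\label{as:s}
The function $s:[0,\bar d]\to[0,1]$ is continuous with $s(0)=0$. On $(0,\bar d]$ it is continuously differentiable, $s'>0$, and $\eta(d)=d+s(d)/s'(d)$ is strictly increasing.
\end{assumption}

\begin{assumption}\label{as:F}
On $(0,u)$, $f$ is continuous and positive and $G$ is strictly increasing, with $G(0+)=0$. There is an $\hat x<u$ with $G(\hat x)\ge1/(1+\inf\xi)$.
\end{assumption}

Both assumptions are in force throughout. Assumption~\ref{as:s} covers MZ's concave demand curves, for which $\xi\le1$, and $s(d)=d^\alpha$ for every $\alpha>0$. The last part of Assumption~\ref{as:F} holds if $G(u-)>1$, or if $G(u-)=1$ and $\inf\xi>0$. It therefore holds under the hypotheses of each of MZ's three theorems on endogenous rates.

The state $x_t$ is the known lower bound on income, and $x_{t+1}=\max\{x_t,y_t\}$. The expected net present value (NPV) of a policy $(y_t,d_t)_{t\ge0}$ is
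\begin{equation}\label{eq:npv}
\frac1{S(x_0)}\sum_{t\ge0}A_t\bigl[\rho S(x_{t+1})-d_tS(x_t)\bigr]y_t,\qquad A_t=\rho^t\prod_{i=0}^ts(d_i),
\end{equation}
read as the upper limit of its partial sums. Let $W(x)$ be the supremum of \eqref{eq:npv} when $x_0=x$, and let $w(x)=W(x)/x$ for $x>0$. Unless stated otherwise, $x_0=0$. Period $t$ is an \emph{experiment} if $y_t>x_t$. A \emph{GE} is a policy whose only experiment is in period $0$, and $\GE$ is the largest NPV of a GE.

Suppose a loan returns $z>0$ per dollar of promised repayment, counting future business. Choosing its rate optimally yields
\[
\varphi(z)=\max_{0\le d\le\bar d}s(d)(z-d).
\]

\begin{lemma}\label{lem:static}
(a) Let $\bar z=\eta(\bar d)$. The unique maximizer is $D(z)=\eta^{-1}(\min\{z,\bar z\})$. We have $\varphi'(z)=s(D(z))$ and $z\varphi'(z)/\varphi(z)=1/g(z)$, where
\[
g(z)=1-\frac{D(z)}z=\begin{cases}1/(1+\xi(D(z))),&z\le\bar z,\\ 1-\bar d/z,&z\ge\bar z.\end{cases}
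\]
(b) The equation $w=\varphi(\rho(1+w))$ has a unique solution $w^*\ge0$. It is positive, and $\varphi(\rho(1+w))-w$ has the sign of $w^*-w$. Put $z^*=\rho(1+w^*)$, $d^*=D(z^*)$, $s^*=s(d^*)$, $\xi^*=\xi(d^*)$ and $g^*=g(z^*)$. Then $d^*<\rho$, $z^*<\bar z$ and $\xi^*w^*=s^*d^*$.
\end{lemma}

We call $g$ the lender's \emph{margin}. Repeating the riskless offer $(x,d^*)$ forever is worth $w^*x$, so
\[
\GE=\max_{0<y<u}\,y\,\varphi\bigl(z^*S(y)\bigr).
\]
Define $\bar x\le\hat x$ by $G(\bar x)=g^*=1/(1+\xi^*)$. The numbers $d^*$ and $\bar x$ coincide with those of MZ.

\begin{lemma}\label{lem:bellman}
(a) The function $W$ is finite, positive and continuous, and
\begin{equation}\label{eq:bellman}
W(x)=\max_{y\ge x,\ 0<y<u}\ y\,\varphi\Bigl(\rho\,\frac{S(y)}{S(x)}\,(1+w(y))\Bigr).
\end{equation}
Optimal policies exist. A policy is optimal if and only if each $y_t$ attains this maximum at $x=x_t$ and $d_t$ is the corresponding value of $D$. In that case $x_0\le y_0\le y_1\le\dots\le\max\{x_0,\hat x\}$.

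(b) We have $w\ge w^*$ everywhere and $w>w^*$ on $(0,\bar x)$. If $0<x<x'$ and $w(x')>w^*$, then $w(x)>w(x')$.
\end{lemma}

\section{General Demand: Model and Results}\label{sec:general}

\subsection{Structure of the Optimal Policy}

Fix an optimal policy and set $y_{-1}=0$. Write $S_t,G_t,w_t$ for the values of $S,G,w$ at $y_t$, and let
\[
s_t=s(d_t),\qquad p_t=S_t/S_{t-1},\qquad z_t=\rho p_t(1+w_t),\qquad g_t=g(z_t).
\]
Thus $d_t=D(z_t)$. The expected discounted outlay and repayment on loan $t$ are
\[
c_t=A_td_tS_{t-1}y_t\qquad\text{and}\qquad R_t=\rho A_tS_ty_t .
\]
We call $R_t-c_t$ the NPV of loan $t$. Let $V_t=\sum_{i\ge t}(R_i-c_i)$ and $U_t=V_t+c_t>0$. Scaling all repayment amounts from period $t$ onward by a common factor gives the following identity.

\begin{lemma}\label{lem:scale}
If period $t$ is an experiment, then
\begin{equation}\label{eq:scale}
V_t=\sum_{i\ge t}G_i(U_i-U_{i+1})\qquad\text{and}\qquad(g_t-G_t)U_t=\sum_{i>t}(G_i-G_{i-1})U_i .
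\end{equation}
\end{lemma}

The margin therefore exceeds $G_t$ exactly when another experiment is still to come.

\begin{theorem}\label{thm:general}
In every optimal policy, the experiments occupy the periods $0\le t\le N$ for some $N\le\infty$, and the following hold.
\begin{enumerate}
\item[(a)] There is a finite $\tau\le N$ such that the NPV of loan $t$ is negative for $t<\tau$, nonnegative for $t=\tau$, and positive for $t>\tau$. The margins satisfy $g_0>\dots>g_\tau$, and $g_t\le g_{t+1}$ for $\tau\le t<N$, strictly if $t>\tau$.
\item[(b)] If $N<\infty$, then $d_N<d^*$, $\xi(d_N)\le\xi^*$ and $G(y_N)=1/(1+\xi(d_N))$. In all later periods the offer is $(y_N,d^*)$.
\item[(c)] If $N=\infty$, then $y_t\uparrow\bar x$, $w(\bar x)=w^*$ and $d_t\to d^*$. For all large $t$, $d_t<d^*$ and $\xi(d_t)>\xi^*$.
\end{enumerate}
\end{theorem}

The lender first invests in information through loss-making loans, if at all, and then never returns to them.

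\subsection{Implications}

Parts (b) and (c) impose opposite inequalities on the elasticity below $d^*$. This leads to criteria that do not require monotonicity.

\begin{corollary}\label{cor:general}
\begin{enumerate}
\item[(a)] If $\xi>\xi^*$ on $(0,d^*)$, then $N=\infty$ for every $F$. If $\xi$ is strictly decreasing, then also $d_0\ge\dots\ge d_\tau\le d_{\tau+1}<d_{\tau+2}<\cdots$, so the interest rate path has a single peak.
\item[(b)] If $\xi\le\xi^*$ on some interval $(d^*-\varepsilon,d^*)$, then $N<\infty$ for every $F$.
\item[(c)] If $\xi>\xi^*$ on some interval $(d^*-\varepsilon,d^*)$, then $N=\infty$ for some $F$.
\item[(d)] If $s(d)>s^*(d/d^*)^{\xi^*}$ for some $d<d^*$, then $N<\infty$ for some $F$.
\end{enumerate}
\end{corollary}

Part (a) extends MZ's LE conclusion and gives the shape of the rate path. If $s$ is real analytic near $d^*$, one of (b) and (c) applies, so the condition in (b) is necessary and sufficient for experimentation to end under every $F$. The hypotheses of (c) and (d) can hold together. In that case the demand curve alone does not determine whether experimentation ends.

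\section{Constant or Increasing Elasticity}\label{sec:inc}

\subsection{Teaser Loans: The Idea}

Let $s(d)=d^\alpha$. Then $\varphi(pz^*)=p^{1+\alpha}w^*$ for $p\le1$, and $yS(y)^{1+\alpha}$ increases strictly up to its maximum at $\bar x$. From a state $x\le\bar x$, the best single experiment is therefore worth
\begin{equation}\label{eq:K}
\frac K{S(x)^{1+\alpha}},\qquad\text{where } K=w^*M=\GE\ \text{ and }\ M=\bar xS(\bar x)^{1+\alpha}.
\end{equation}
Lemma~\ref{lem:static} gives $w^*=(d^*)^{1+\alpha}/\alpha$ and $\rho=(1+\alpha)d^*/(\alpha+(d^*)^{1+\alpha})$. The right side of the last equation increases strictly from $0$ to $1$ as $d^*$ goes from $0$ to $1$.

Suppose the lender first offers $(y,\rho)$, with $y<\bar x$, and then runs the best single experiment. Its NPV is
\begin{equation}\label{eq:teaser}
\rho^{1+\alpha}\bigl[KS(y)^{-\alpha}-yF(y)\bigr].
\end{equation}
For small $y$, screening gains about $\alpha KF(y)$ and defaults cost only $yF(y)$. A patient lender will accept one period of delay for this gain.

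\begin{proposition}\label{prop:counter}
Let $F=U[0,1]$ and $\rho=0.99$. No GE is optimal for $s(d)=\sqrt d$. The same is true for $s(d)=(1-\varepsilon)d^{1/2}+\varepsilon d^{3/4}$ with small $\varepsilon>0$, which is strictly concave and has strictly increasing elasticity.
\end{proposition}

These examples satisfy the hypotheses of the two GE theorems in Section~4.2 of MZ. In their constant-elasticity proof (Case 1.1), the derivative of the objective contains a factor that is negative for small $y$. This factor is lost when the derivative is evaluated at the current state, and small first loans are thereby overlooked.

\subsection{Optimal Dynamic Policy}

Our main result shows that teasers are the only way in which an optimal policy can differ from a GE. Let $m_t=s_{t+1}d_{t+1}y_{t+1}/y_t$ be the ratio of the next expected loan to the current repayment.

\begin{theorem}\label{thm:main}
Let $\xi$ be nondecreasing. Every optimal policy has $N<\infty$ and takes the following form.
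\begin{enumerate}
\item[(a)] \textbf{Teasers.} In each period $t<N$, the lender charges the lowest permitted interest rate, $d_t=\bar d$, and the loan has negative NPV. The repayment amounts increase strictly, with $m_t>1$ and
\begin{equation}\label{eq:euler}
\bar d\,S(y_{t-1})=\rho S(y_t)\bigl[1+G(y_t)(m_t-1)\bigr].
\end{equation}
\item[(b)] \textbf{One grand experiment.} In period $N$, the lender offers $y_N\ge\bar x$ at a discount rate $d_N<d^*$, where
\[
G(y_N)=\frac1{1+\xi(d_N)},\qquad\eta(d_N)=z^*\frac{S(y_N)}{S(y_{N-1})}.
\]
\item[(c)] \textbf{Riskless loans.} In every later period, the lender offers $(y_N,d^*)$.
\end{enumerate}
\end{theorem}

Although the lender has a continuum of rates to choose from, it uses at most three: $\bar d$, $d_N$ and $d^*$. The proof has two steps. First, a nonfinal experiment that at least breaks even is better skipped, so all nonfinal experiments lose money. Second, if one of them had $d_t<\bar d$, its interest rate would have to exceed that of the final experiment. The lender would then gain by exchanging the two rates and shrinking the loss-making loans.

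\subsection{Implications: One Experiment or Many}

Under constant elasticity, $y_N=\bar x$ and $d_N=d^*S(\bar x)/S(y_{N-1})$. Let
\[
\Gamma=\max_{0\le y\le\bar x}\ \bar s\bigl[\rho KS(y)^{-\alpha}-(\bar d-\rho S(y))\,y\bigr]
\]
be the best NPV of one teaser followed by the best single experiment. If any number of teasers beats a GE, then one teaser already does.

\begin{theorem}\label{thm:const}
Let $s(d)=d^\alpha$ with $\alpha>0$.
\begin{enumerate}
\item[(a)] A GE is optimal if and only if $\Gamma\le K$. If $\Gamma<K$, the optimal policy is unique.
\item[(b)] Let $\bar d=\rho$. For every $F$ there is a $\rho_c\in(0,1)$ such that a GE is optimal if and only if $\rho\le\rho_c$.
\item[(c)] As $\rho\to1$, with any $\bar d\in[\rho,1]$,
\[
W(0)\to L:=\frac{\bar xS(\bar x)}\alpha-\int_0^{\bar x}\theta\,dF(\theta)\qquad\text{and}\qquad\max_{0\le t\le N}(y_t-y_{t-1})\to0 .
\]
In particular, $N\to\infty$.
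\end{enumerate}
\end{theorem}

Constant elasticity thus leads to a GE for an impatient lender and to an arbitrarily fine ladder for a patient one. Every income distribution yields a counterexample to the unconditional GE statement.

\section{Profitability of a Single Experiment}\label{sec:profit}

\subsection{Increasing Hazard Rate}

We next ask how much of MZ's recommendation survives under their hazard rate condition. Fix $a>0$. For $\lambda\in(0,1)$, let $\mu_a(\lambda)\in(0,1)$ solve
\begin{equation}\label{eq:mu}
\lambda=\mu\Bigl(\frac{1+a}{a+\mu}\Bigr)^{1+a}.
\end{equation}
The right side increases strictly from $0$ to $1$ on $0<\mu<1$. Define
\[
\Psi_a(\lambda)=\lambda\max_{0\le v\le1/(1+a)}\Bigl[e^{av}-\frac{e\,a(1+a)}{\mu_a(\lambda)}\,v(1-e^{-v})\Bigr].
\]
This function is continuous and strictly increasing, with $\Psi_a(0+)=0$ and $\Psi_a(1-)>1$. Let $\lambda_c(a)$ be the root of $\Psi_a=1$, and put
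\[
\kappa(a)=\frac1{e(1+a)\bigl[(1+a)e^{-1/(1+a)}-a\bigr]}.
\]

\begin{theorem}\label{thm:ihr}
Let $\xi$ and the hazard rate $H$ be nondecreasing, and let $\xi^*\le a$.
\begin{enumerate}
\item[(a)] If $\rho\bar s<\lambda_c(a)$, then every optimal policy is a GE.
\item[(b)] For all $\rho$ and $\bar d$, we have $\GE\ge\kappa(a)\,W(0)$.
\end{enumerate}
Neither constant can be increased. In both parts, the extreme case is exponential income with $s(d)=d^a$.
\end{theorem}

For concave demand we may take $a=1$. Then $\kappa(1)=1/(4\sqrt e-2e)\approx0.863$, and numerically $\lambda_c(1)\approx0.966$. Under the hypotheses of MZ's increasing-elasticity theorem, a GE is therefore optimal at the value $\rho=0.95$ used in their figures, and for any $\rho$ it loses less than $14\%$ of the optimal profit.

\subsection{General Income Distributions}

The hazard rate condition is not needed for the structure of the policy, but some such condition is needed for a profit guarantee.

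\begin{proposition}\label{prop:beta}
For every $s$, $\rho$, $\bar d$ and $\varepsilon>0$, there is a Beta distribution satisfying Assumption~\ref{as:F} for which $\GE<\varepsilon W(0)$.
\end{proposition}

Hence no demand curve and no degree of impatience make a GE optimal for all admissible income distributions. Teasers can account for almost all of the profit when most applicants can repay almost nothing.

\section{Concluding Remarks}\label{sec:end}

In this model, the elasticity of demand governs how experimentation ends, while patience and the lower tail of income govern how it begins. With nondecreasing elasticity it always ends in one large experiment, but that experiment may be preceded by arbitrarily many small ones. This gives an empirical prediction: a run of growing loans at the minimum rate, one expensive loan, and then a stable intermediate rate.

Two questions remain. Our necessary and sufficient condition for a GE concerns constant elasticity. For increasing elasticity, we have the structure of every optimal policy and a sufficient condition that is sharp in the worst case, but no explicit criterion for a given pair $(s,F)$. Also, Corollary~\ref{cor:general} does not decide every case in which $\xi-\xi^*$ changes sign infinitely often as $d\uparrow d^*$.

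\newpage
\begin{center}\Large\textbf{E-Companion}\end{center}
\appendix
\section{Proofs}

We repeatedly use the formulas
\begin{equation}\label{eq:ratios}
\frac{S(y)}{S(x)}=\exp\Bigl(-\int_x^yG(v)\frac{dv}v\Bigr),\qquad\frac{\varphi(z')}{\varphi(z)}=\exp\Bigl(\int_z^{z'}\frac{d\zeta}{\zeta g(\zeta)}\Bigr).
\end{equation}
The second follows from Lemma~\ref{lem:static}(a).

\subsection{Proof of Lemma \ref{lem:static}}

(a) We have $\eta(0+)=0$, since otherwise $s'/s$ would be bounded near $0$, contrary to $s(0)=0$. The derivative of $s(d)(z-d)$ in $d$ is $s'(d)(z-\eta(d))$, which gives the formula for $D$. The envelope theorem gives $\varphi'=s\circ D$, so $z\varphi'/\varphi=z/(z-D)$. The formula for $g$ follows from $\eta(d)=d(1+1/\xi(d))$.

(b) The map $w\mapsto\varphi(\rho(1+w))$ is positive on $[0,\infty)$ and has slope in $(0,\rho]$. This proves the claims about its fixed point. The fixed point equation reads $(1-\rho s^*)w^*=s^*(\rho-d^*)$, so $d^*<\rho\le\bar d$. Hence $z^*=\eta(d^*)<\bar z$ and $w^*=s^*(z^*-d^*)=s^*d^*/\xi^*$. \qed

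\subsection{Proof of Lemma \ref{lem:bellman}}

(a) On $C[0,\hat x]$, consider the operator that maps $J$ to
\[
x\mapsto\max_{x\le y\le\hat x,\ 0\le d\le\bar d}s(d)\Bigl[\rho\frac{S(y)}{S(x)}(y+J(y))-dy\Bigr].
\]
It is a contraction with modulus $\rho$. Let $J$ be its fixed point. Taking $d=0$ shows $J\ge0$, and taking $y=\hat x$ then shows $J>0$. Taking $y=x$ and using Lemma~\ref{lem:static}(b) gives $J(x)\ge w^*x$, with equality at $\hat x$. Extend $J$ by $J(x)=w^*x$ for $x>\hat x$.

We check that the omitted offers are strictly worse. For $y\ge\max\{x,\hat x\}$, the best value over $d$ is $y\varphi(z^*S(y)/S(x))$. Its logarithmic derivative with respect to $\log y$ is
\begin{equation}\label{eq:logder}
1-\frac{G(y)}{g(z^*S(y)/S(x))}.
\end{equation}
This is negative for $y>\hat x$, because $g\le1/(1+\inf\xi)$ on $(0,z^*]$. An offer with $y<x$ leaves the state unchanged and is worth $s(d)[(\rho-d)y+\rho J(x)]$. If $0<d<\rho$, this is strictly less than the value of $(x,d)$. Otherwise it is at most $\rho J(x)<J(x)$. An offer with $y=x=0$ is also worth at most $\rho J(0)$.

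Thus $J$ solves the unrestricted Bellman equation, and all maximizers have $y>0$, $d>0$ and $x\le y\le\max\{x,\hat x\}$. Since $J\ge0$, iterating the Bellman inequality bounds every partial sum of \eqref{eq:npv} by $J(x_0)$. A policy of maximizers has bounded states, so its NPV equals $J(x_0)$. In any other policy, the first offer that is not a maximizer is reached with positive probability, so the NPV is strictly smaller. Hence $W=J$, and (a) follows.

(b) We have shown that $w\ge w^*$. If $0<x<\bar x$, then \eqref{eq:logder} is positive at $y=x$, so $w(x)>w^*$.

Now let $0<x<x'$ and $w(x')>w^*$. Take an optimal policy from $x'$, with $y_{-1}=x'$, and put $r_t=y_t/y_{t-1}$, $p_t=S(y_t)/S(y_{t-1})$ and $w_t=w(y_t)$. We have $r_0>1$, since $y_0=x'$ would force $w(x')=w^*$. From state $x$, use the same discount rates and the amounts $\tilde y_t=y_tx/x'$. By \eqref{eq:ratios}, the repayment probabilities satisfy $\tilde p_t\ge p_t$ and $\tilde p_0>p_0$. Let $\tilde w_t\tilde y_t$ be the NPV of this policy from state $\tilde y_t$ onward, and let $\Delta_t=\tilde w_t-w_t$. Then
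\[
\Delta_{t-1}=\rho\,r_ts(d_t)\bigl[(\tilde p_t-p_t)(1+w_t)+\tilde p_t\Delta_t\bigr].
\]
The numbers $\Delta_t$ and $r_0\cdots r_t$ are bounded. Iterating gives $\Delta_{-1}>0$, so $w(x)>w(x')$. \qed

\subsection{Proof of Lemma \ref{lem:scale}}

By optimality, $V_{t+1}=\rho A_tS_tW(y_t)=w_tR_t$. Hence $U_t=R_t+V_{t+1}=A_tS_{t-1}y_tz_t$. With $\gamma_t=w_t/(1+w_t)$, we obtain, for all $t$,
\begin{equation}\label{eq:book}
V_t=g_tU_t,\qquad V_{t+1}=\gamma_tU_t,\qquad U_t-U_{t+1}=R_t-c_{t+1}=R_t(1-m_t).
\end{equation}
Let $y_t>y_{t-1}$. Multiply all $y_i$ with $i\ge t$ by a factor $k$ close to $1$, and keep the discount rates. The amounts remain nondecreasing and below $u$, and $V_t$ becomes
\[
-kc_t+\sum_{i\ge t}k\,\frac{S(ky_i)}{S_i}\,(R_i-c_{i+1}).
\]
These $y_i$ lie in a compact subset of $(0,u)$ and the terms decay geometrically, so we may differentiate term by term. The derivative vanishes at $k=1$, which gives $-c_t+\sum_{i\ge t}(1-G_i)(U_i-U_{i+1})=0$. Since $\sum_{i\ge t}(U_i-U_{i+1})=U_t$, this is the first identity. Summation by parts and $V_t=g_tU_t$ give the second. \qed

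\subsection{Proof of Theorem \ref{thm:general}}

Period $0$ is an experiment by Lemma~\ref{lem:bellman}. Suppose that $t$ is an experiment and $w_t=w^*$. Offering $(y_t,d^*)$ in all later periods is then also optimal and leaves $z_t$ unchanged. Applied to that policy, \eqref{eq:scale} gives $g_t=G_t$. Applied to the original policy, it now shows that there is no later experiment. Conversely, if $y_{t+1}=y_t$, then \eqref{eq:bellman} forces $w_t=w^*$. So the experiments occupy the periods $0\le t\le N$. We have $w_t>w^*$ for $t<N$, and $w_N=w^*$ if $N<\infty$. By Lemma~\ref{lem:bellman}(b), $w_t>w_{t+1}$ for $t<N$.

\textbf{Part (b).} Here $z_N=p_Nz^*<z^*$, so $d_N<d^*$ and $G_N=g_N=1/(1+\xi(d_N))$. Since $w_N=w^*$, we have $y_N\ge\bar x$, so $G_N\ge g^*$ and $\xi(d_N)\le\xi^*$. For $t>N$ we have $y_t=y_N$ and $z_t=z^*$.

\textbf{Part (a).} For $t<N$, subtract the first identity in \eqref{eq:scale} at $t+1$ from the one at $t$:
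\begin{equation}\label{eq:foc}
R_t-c_t=V_t-V_{t+1}=G_t(U_t-U_{t+1})=G_tR_t(1-m_t).
\end{equation}
By \eqref{eq:book}, we also have $R_t-c_t=(g_t-\gamma_t)U_t$ for every $t$.

Suppose $t<N$ and $R_t\ge c_t$. Then $U_t\ge U_{t+1}$ by \eqref{eq:foc}. Since $\gamma_tU_t=g_{t+1}U_{t+1}$, it follows that $g_{t+1}\ge\gamma_t>\gamma_{t+1}$, so $R_{t+1}>c_{t+1}$. If $N<\infty$, loan $N$ has positive NPV, because $g_N\ge g^*=1-d^*/z^*>1-\rho/z^*=\gamma_N$. All later loans have positive NPV because $d^*<\rho$. Since $V_0>0$, there is a first $\tau$ with $R_\tau\ge c_\tau$, and it has the stated properties.

For $t<N$, equations \eqref{eq:book} and \eqref{eq:foc} give
\[
(g_t-g_{t+1})U_t=(g_{t+1}-G_t)(U_{t+1}-U_t).
\]
By \eqref{eq:scale}, $g_{t+1}\ge G_{t+1}>G_t$. Thus $g_t-g_{t+1}$ has the sign of $c_t-R_t$, which completes (a).

\textbf{Part (c).} Let $y_t\uparrow y_\infty\le\hat x$. Then $p_t\to1$ and $r_t=y_t/y_{t-1}\to1$. Passing to the limit in $w_{t-1}=r_t\varphi(z_t)$ gives $w(y_\infty)=w^*$. Hence $z_t\to z^*$, $d_t\to d^*$ and $g_t\to g^*$. For $t\ge\tau$, we have $U_t\ge U_{t+1}>U_{t+2}>\cdots$, so \eqref{eq:scale} gives $G_t<g_t<G(y_\infty)$. Letting $t\to\infty$ shows that $G(y_\infty)=g^*$, so $y_\infty=\bar x$. For $t\ge\tau$ we also have $d_t\le\rho p_t<\bar d$. Therefore $1/(1+\xi(d_t))=g_t<g^*$, that is, $\xi(d_t)>\xi^*$.

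It remains to show that $d_t<d^*$ for large $t$. The sequence $\omega_t=w_t-w^*$ is positive and decreasing. Since $z_t=p_tz^*+\rho p_t\omega_t$ and $\varphi'\le1$,
\[
\omega_{t-1}\le r_t\varphi(p_tz^*)-w^*+\rho r_t\omega_t.
\]
With $x=y_{t-1}$, the expression \eqref{eq:logder} tends to $0$ uniformly over $y\in[y_{t-1},y_t]$. Hence $r_t\varphi(p_tz^*)-w^*=o(\log r_t)$. If $d_t\ge d^*$, then $z_t\ge z^*$, so
\[
\omega_t\ge(1+w^*)(1/p_t-1)\ge-\log p_t\ge G_{t-1}\log r_t .
\]
If this happened infinitely often, we would have $\omega_{t-1}\le(\rho+o(1))\omega_t$ along those $t$. This contradicts $\omega_{t-1}>\omega_t>0$. \qed

\subsection{Proof of Corollary \ref{cor:general}}

(a) The conclusion of Theorem~\ref{thm:general}(b) cannot hold, so $N=\infty$. If $\xi$ is strictly decreasing, then $g$ is strictly increasing, and the $z_t$ are ordered like the $g_t$. The claim follows because $D$ is nondecreasing, is strictly increasing below $\bar z$, and $d_t<\bar d$ for $t\ge\tau$.

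(b) The conclusion of Theorem~\ref{thm:general}(c) cannot hold.

(c) Take $S(y)=\exp(-y^k)$, so that $G(y)=ky^k$. If $N<\infty$, then $G(y_N)<1$, so $z_N\ge S(y_N)z^*>e^{-1/k}z^*$. For large $k$ this gives $d_N\in(d^*-\varepsilon,d^*)$, contrary to $\xi(d_N)\le\xi^*$.

(d) Put $p=d/d^*$ and $y=p^{-1/g^*}>1$. Then $\varphi(pz^*)\ge s(d)p(z^*-d^*)>w^*/y$. Hence $y\varphi(z^*y^{-g^*-\delta})>w^*$ for some $\delta>0$. Choose a continuous, strictly increasing and unbounded $G$ on $(0,\infty)$, proportional to its argument near $0$, with $G(1)=g^*$ and $G(y)\le g^*+\delta$. It defines an admissible $F$ with $\bar x=1$ and $S(y)/S(1)\ge y^{-g^*-\delta}$. So $w(\bar x)>w^*$, which excludes $N=\infty$.

To satisfy the hypotheses of (c) and (d) together, start from $\sqrt d$ and its $d^*$. Take $s(d)=\sqrt d\,e^{\delta\chi(d)}$ with small $\delta>0$. Here $\chi$ is smooth with compact support in $(0,\bar d)$, is positive somewhere below $d^*$, and has $\chi(d^*)=\chi'(d^*)=0>\chi''(d^*)$. This perturbation leaves $d^*$, $s^*$ and $\xi^*$ unchanged. \qed

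\subsection{Proof of Proposition \ref{prop:counter}}

Let $\alpha=1/2$. Then $\bar x=0.4$ and $M=0.4\cdot0.6^{3/2}>0.1859$. At $d=0.81$ we have $(1+\alpha)d/(\alpha+d^{1+\alpha})=1.215/1.229<0.99$. So $d^*>0.81$, $w^*>1.458$ and $K>0.271$. Take $y=0.0784$, for which $\sqrt{S(y)}=0.96$. The ratio of \eqref{eq:teaser} to $K$ exceeds
\[
0.99^{3/2}\Bigl(\frac1{0.96}-\frac{0.0784^2}{0.271}\Bigr)>0.985\cdot1.0189>1.003 .
\]

The second demand curve converges uniformly to $\sqrt d$ as $\varepsilon\to0$. Hence $\varphi$ converges uniformly on bounded sets, and $w^*$, $\GE$ and the NPV of the fixed policy above all converge. The strict inequality therefore persists. The elasticity is a weighted average of $1/2$ and $3/4$, and the weight on $3/4$ increases strictly with $d$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Corollary~\ref{cor:general}(b), $N<\infty$. Parts (b) and (c) follow from Theorem~\ref{thm:general}(b). Assume $N\ge1$. Note that $g$ is nonincreasing on $(0,\bar z]$.

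\textbf{Step 1: every loan $t<N$ has negative NPV.} Suppose not. By Theorem~\ref{thm:general}(a), $R_{N-1}\ge c_{N-1}$. Write $p=p_{N-1}$, $w=w_{N-1}>w^*$ and $z=\rho(1+w)$, so that $z_{N-1}=pz$ and $z_N<z^*<z$. The inequality $R_{N-1}\ge c_{N-1}$ has two consequences. First, $d_{N-1}\le\rho p<\bar d$, so $pz<\bar z$. Second, $g(pz)\ge\gamma_{N-1}=1-\rho/z$.

We claim that $g(\zeta)\le g(p\zeta)$ for all $\zeta\in[z_N,z]$. For $\zeta\le\bar z$, this is the monotonicity of $g$. For $\zeta>\bar z$,
\[
g(\zeta)=1-\bar d/\zeta\le1-\rho/z\le g(pz)\le g(p\zeta).
\]
By \eqref{eq:ratios}, the claim gives $\varphi(z)/\varphi(z_N)\ge\varphi(pz)/\varphi(pz_N)$. Also, $y_N\varphi(z_N)=wy_{N-1}$, and $\varphi(z)<w$ by Lemma~\ref{lem:static}(b). Moving directly from state $y_{N-2}$ to $y_N$ is therefore worth
\[
y_N\varphi(pz_N)\ge y_{N-1}\varphi(pz)\,\frac w{\varphi(z)}>y_{N-1}\varphi(pz)=W(y_{N-2}),
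\]
a contradiction.

Hence $\tau=N$ and $g_0>\dots>g_N$. Equation \eqref{eq:foc} gives $m_t>1$ for all $t<N$.

\textbf{Step 2: $d_t=\bar d$ for every $t<N$.} Suppose that $d_t<\bar d$ for some $t<N$. Then
\[
\frac1{1+\xi(d_t)}=g_t>g_N=\frac1{1+\xi(d_N)},
\]
so $d_t<d_N$. Put
\[
r=\frac{d_N}{d_t}>1,\qquad k=\frac{s_Nd_N}{s_td_t}>1 .
\]
Since $\xi\le\xi(d_N)$ on $[d_t,d_N]$, we have $k\le r^{1+\xi(d_N)}=r^{1/G_N}$.

Define a new policy by exchanging $d_t$ and $d_N$, and by replacing $y_i$ with $y_i/k$ for $t\le i<N$. Leave everything else unchanged, and mark the new quantities with a tilde. For $t\le i<N$, the state after period $i$ is $\max\{y_{t-1},y_i/k\}$. By \eqref{eq:ratios}, the value of $S$ at this state satisfies
\[
\tilde S_i\le S(y_i/k)\le k^{G_i}S_i<k^{G_N}S_i\le rS_i .
\]
For these $i$ we have $\tilde A_i=A_is_N/s_t$, while $\tilde A_i=A_i$ for $i\ge N$. The choice of $k$ then gives
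\[
\tilde c_t=c_t,\qquad\tilde U_N=U_N,\qquad\tilde m_i=m_i,\qquad\tilde R_i=\frac{\tilde S_i}{rS_i}R_i<R_i\qquad(t\le i<N).
\]
In particular, $\tilde m_{N-1}=s_td_t\,ky_N/y_{N-1}=m_{N-1}$. For both policies, regrouping \eqref{eq:npv} gives
\[
V_t=-c_t-\sum_{i=t}^{N-1}R_i(m_i-1)+U_N .
\]
Every $m_i$ in this sum exceeds $1$, so $\tilde V_t>V_t$. The earlier periods are unchanged, and this contradicts optimality.

Finally, \eqref{eq:euler} is \eqref{eq:foc} with $d_t=\bar d$. \qed

\subsection{Proof of Theorem \ref{thm:const}}

We first prove a lemma that also serves for Theorem~\ref{thm:ihr}. Under constant elasticity, its $\alpha$, $M$ and $K$ agree with those in \eqref{eq:K}.

\begin{lemma}\label{lem:last}
Let $\xi$ be nondecreasing, and fix an optimal policy. Put
\[
x=y_{N-1},\qquad\alpha=\xi(d_N)\le\xi^*,\qquad M=y_NS_N^{1+\alpha},\qquad K=W(x)S(x)^{1+\alpha}.
\]
Then $K\le\GE$, $K\le w^*M$, and
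\begin{equation}\label{eq:upper}
W(0)\le K\Bigl[S(x)^{-\alpha}-\frac\alpha M\sum_{t<N}y_t(S_{t-1}-S_t)\Bigr].
\end{equation}
If $N\ge1$, then $p=p_{N-1}$ and $w=w_{N-1}$ satisfy
\begin{equation}\label{eq:lastteaser}
\bar s\bigl[\rho p(1+w)-\bar d\bigr]\ge p^{1+\alpha}w .
\end{equation}
\end{lemma}

\begin{proof}
The elasticity $1/g$ of $\varphi$ is at most $1+\alpha$ on $(0,z_N]$ and at least $1+\alpha$ on $[z_N,z^*]$. Also, $W(x)=y_N\varphi(z_N)$ and $z_N=z^*S_N/S(x)$. The first bound gives
\[
y_N\varphi(qz_N)\ge q^{1+\alpha}W(x)\qquad(0<q\le1).
\]
Taking $q=S(x)$ shows that $\GE\ge K$. Taking $q=p$ and comparing the last teaser with a direct move to $y_N$ gives \eqref{eq:lastteaser}. The second bound gives $w^*=\varphi(z^*)\ge\varphi(z_N)(S(x)/S_N)^{1+\alpha}$, that is, $w^*M\ge K$.

It follows that $\alpha K/M\le\xi^*w^*=s^*d^*\le\rho\bar s$. Let $Q_t=S_tW(y_t)>0$. For $t<N$, Theorem~\ref{thm:main} and $\bar d\ge\rho$ give
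\[
Q_{t-1}\le\rho\bar s\bigl[Q_t-y_t(S_{t-1}-S_t)\bigr]\le Q_t-\frac{\alpha K}M\,y_t(S_{t-1}-S_t).
\]
Summing over $t<N$, with $Q_{-1}=W(0)$ and $Q_{N-1}=KS(x)^{-\alpha}$, proves \eqref{eq:upper}.
\end{proof}

\textbf{Part (a).} Suppose an optimal policy has $N\ge1$. Inequality \eqref{eq:lastteaser} reads
\[
w\,(\rho\bar sp-p^{1+\alpha})\ge\bar s(\bar d-\rho p)>0,\qquad w=\frac K{xS(x)^{1+\alpha}} .
\]
Choose $y\in(0,x]$ with $S(y)=p$, and let $w'=K/(yS(y)^{1+\alpha})$. Since $y\le x<\bar x$, we have $w'\ge w$. If $N\ge2$, then $y<x$ and $w'>w$. So \eqref{eq:lastteaser} holds with $w'$ in place of $w$, strictly if $N\ge2$. Multiplying it by $y$ gives $\Gamma\ge K$, strictly if $N\ge2$.

If $\Gamma<K$, then $N=0$, and Theorem~\ref{thm:main} determines the policy. If $\Gamma=K$, then $N\le1$, so $W(0)\le\max\{\Gamma,K\}=K$. If $\Gamma>K$, one teaser beats every GE.

\textbf{Part (b).} With $\bar d=\rho$,
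\[
\frac\Gamma K=\rho^{1+\alpha}\max_{0\le y\le\bar x}\Bigl[S(y)^{-\alpha}-\frac{yF(y)}{w^*M}\Bigr].
\]
Here $\bar x$ and $M$ do not depend on $\rho$, while $w^*$ increases continuously from $0$ to $1/\alpha$. The maximum lies in $[1,S(\bar x)^{-\alpha}]$. Thus $\Gamma/K$ is continuous and strictly increasing in $\rho$, and it tends to $0$ as $\rho\to0$. Its limit as $\rho\to1$ exceeds $1$, because $S(y)^{-\alpha}\ge1+\alpha F(y)>1+\alpha yF(y)/M$ for $0<y<M$. Now apply (a).

\textbf{Part (c).} Fix $0<y'_0<\dots<y'_n=\bar x$ and put $y'_{-1}=0$. Offer these amounts at $d=\rho$, and then offer $(\bar x,d^*)$ forever. As $\rho\to1$, the NPV tends to
\[
\bar xS(\bar x)/\alpha-\sum_{t=0}^ny'_t\bigl(F(y'_t)-F(y'_{t-1})\bigr).
\]
Refining the partition gives $\liminf W(0)\ge L$. On the other hand, \eqref{eq:upper} can be written as $W(0)\le\alpha w^*(L-E)$, where
\[
E=\sum_{t<N}\int_{y_{t-1}}^{y_t}(y_t-\theta)\,dF(\theta)+\int_{y_{N-1}}^{\bar x}\Bigl(\frac M{S(\theta)^{1+\alpha}}-\theta\Bigr)dF(\theta).
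\]
Each integrand is positive in the interior of its interval. Since $\alpha w^*\to1$, we get $W(0)\to L$ and $E\to0$. By compactness and $f>0$, a step of length at least $\varepsilon$ contributes to $E$ at least a positive constant that does not depend on $\rho$. Hence the largest step tends to $0$. \qed

\subsection{Proof of Theorem \ref{thm:ihr}}

If every optimal policy has $N=0$, both bounds are immediate; note that $\kappa(a)\le1$ by the formula for $1/\kappa$ below. Otherwise, fix an optimal policy with $N\ge1$ and use the notation of Lemma~\ref{lem:last}, so that $\alpha\le\xi^*\le a$.

The function $\sigma=-\log S$ is convex with $\sigma(0)=0$. Hence $\sigma(y)/y$ is nondecreasing and
\[
\sigma(x)\le\sigma(y_N)\le G(y_N)=\frac1{1+\alpha}.
\]
Using $e^q\ge eq$, we obtain, for $0<\theta\le y_N$,
\begin{equation}\label{eq:expo}
\frac\theta M\ge\sigma(\theta)\,\frac{e^{(1+\alpha)\sigma(y_N)}}{\sigma(y_N)}\ge e(1+\alpha)\,\sigma(\theta).
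\end{equation}

\textbf{Part (a).} Let $\lambda=\rho\bar s$. We show that $N\ge1$ implies $\Psi_a(\lambda)\ge1$. Put $v=-\log p\in(0,\sigma(x)]$. We use $K\le w^*M$, then \eqref{eq:expo}, and then the fact that $e^q/q$ decreases on $(0,1]$:
\[
w=\frac K{xS(x)^{1+\alpha}}\le\frac{w^*e^{(1+\alpha)\sigma(x)}}{e(1+\alpha)\sigma(x)}\le\frac{w^*e^{(1+\alpha)v}}{e(1+\alpha)v}.
\]
Since $\bar d\ge\rho$, inequality \eqref{eq:lastteaser} gives $\lambda[pw-(1-p)]\ge p^{1+\alpha}w$. Dividing by $p^{1+\alpha}w$ and using the last display,
\begin{equation}\label{eq:nec}
\lambda\Bigl[e^{\alpha v}-\frac{e(1+\alpha)}{w^*}\,v(1-e^{-v})\Bigr]\ge1 .
\end{equation}

Next we bound $w^*$. Let $\mu=s^*d^*=\xi^*w^*\in(0,1)$. From $\eta(d^*)=\rho(1+w^*)$ we get $d^*/\rho=(\xi^*+\mu)/(1+\xi^*)$. Since $\xi$ is nondecreasing, $s^*\le\bar s(d^*/\bar d)^{\xi^*}\le\bar s(d^*/\rho)^{\xi^*}$. Therefore
\[
\mu\le\lambda\Bigl(\frac{\xi^*+\mu}{1+\xi^*}\Bigr)^{1+\xi^*}\le\lambda\Bigl(\frac{a+\mu}{1+a}\Bigr)^{1+a},
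\]
because $(1-(1-\mu)/n)^n$ increases in $n\ge1$. By \eqref{eq:mu}, $\mu\le\mu_a(\lambda)$, and so $1/w^*\ge\alpha/\mu_a(\lambda)$.

Finally, we replace $\alpha$ by $a$. For $b\in[\alpha,a]$, put $v_b=\alpha v/b$. Then $v_b\le1/(1+b)$, since $\alpha v\le\alpha/(1+\alpha)\le b/(1+b)$. The derivative of $(1+b)(1-e^{-v_b})$ with respect to $b$ is
\[
e^{-v_b}\Bigl[e^{v_b}-1-\frac{1+b}b\,v_b\Bigr]\le0,
\]
because $e^{v_b}-1\le v_b/(1-v_b)\le v_b(1+b)/b$. Hence
\[
\alpha(1+\alpha)\,v(1-e^{-v})\ge a(1+a)\,v_a(1-e^{-v_a}),\qquad e^{\alpha v}=e^{av_a}.
\]
Inequality \eqref{eq:nec} now gives $\Psi_a(\lambda)\ge1$, that is, $\lambda\ge\lambda_c(a)$.

\textbf{Part (b).} The sum in \eqref{eq:upper} is at least $\int_0^x\theta\,dF$. Substitute \eqref{eq:expo} and $dF=e^{-\sigma}d\sigma$, and use $K\le\GE$. This gives
\[
\frac{W(0)}{\GE}\le\frac{W(0)}K\le h(\sigma(x)),\qquad h(v)=e^{\alpha v}-e\,\alpha(1+\alpha)\int_0^vqe^{-q}\,dq .
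\]
We have $h'(v)=\alpha e^{-v}\bigl[e^{(1+\alpha)v}-e(1+\alpha)v\bigr]\ge0$. So $h(\sigma(x))\le h(1/(1+\alpha))$, and direct integration gives
\[
h\Bigl(\frac1{1+\alpha}\Bigr)=\frac1{\kappa(\alpha)}=\int_0^1(1-q)\,e^{1-q/(1+\alpha)}\,dq .
\]
The last integral increases in $\alpha$ and equals $1$ at $\alpha=0$. Hence $W(0)/\GE\le1/\kappa(a)$.

\textbf{Sharpness.} Let $S(y)=e^{-y}$, $s(d)=d^a$ and $\bar d=\rho$. Then
\[
\bar x=\frac1{1+a},\qquad M=\frac1{e(1+a)},\qquad aw^*=\mu_a(\rho^{1+a}),
\]
so $\Gamma/K=\Psi_a(\rho^{1+a})$. By Theorem~\ref{thm:const}(a), no GE is optimal when $\rho\bar s=\rho^{1+a}>\lambda_c(a)$. As $\rho\to1$, we have $\GE\to1/(e\,a(1+a))$. By Theorem~\ref{thm:const}(c), $W(0)\to(1+1/a)e^{-1/(1+a)}-1$. The ratio $\GE/W(0)$ tends to $\kappa(a)$. \qed

\medskip
The claim about $\rho=0.95$ in Section~\ref{sec:profit} can be checked by hand. We have $\mu_1(\lambda)=(1-\sqrt{1-\lambda})/(1+\sqrt{1-\lambda})$, so $2e/\mu_1(0.95)>8.4$. On $[0,1/2]$, $e^v\le1+v+0.6v^2$ and $1-e^{-v}\ge3v/4$. Thus $\Psi_1(0.95)\le0.95\max_v(1+v-5.7v^2)<1$, and $\lambda_c(1)>0.95$.

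\subsection{Proof of Proposition \ref{prop:beta}}

Fix a small $q\in(0,1)$ with $qz^*\le\bar d$. Let $F$ be Beta with parameters $qb$ and $(1-q)b$, where $0<b<1$. Then $yf(y)$ increases strictly from $0$ to $\infty$, so Assumption~\ref{as:F} holds. As $b\to0$, $F$ converges weakly to the Bernoulli distribution with mean $q$, so $S(y)\to q$ for every $y\in(0,1)$.

For each $\delta\in(0,1/2)$, we have $\GE\le\max\{\delta w^*,\varphi(z^*S(\delta))\}$. Hence
\[
\limsup_{b\to0}\GE\le\varphi(qz^*)\le qz^*s(qz^*).
\]
Now consider the policy that offers $(\delta,\rho)$ once and $(1-\delta,d^*)$ thereafter. The lower limit of its NPV is at least $\rho s(\rho)[qw^*(1-\delta)-\delta]$. Letting $\delta\to0$ gives $\liminf_{b\to0}W(0)\ge\rho s(\rho)qw^*$. Therefore
\[
\limsup_{b\to0}\frac{\GE}{W(0)}\le\frac{z^*s(qz^*)}{\rho s(\rho)w^*},
\]
which is less than $\varepsilon$ for small $q$, because $s$ is continuous and $s(0)=0$. \qed

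\end{document}
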